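\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\dpair}{d_{\mathrm{pair}}}
\newcommand{\up}{\mathrm{up}}

\title{Measuring the Intrinsicness of the Pairwise Distance\\ Among Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Boehmer, Faliszewski, Niedermeier, Szufa, and
W\k{a}s that the pairwise metric among elections is not $\alpha$-intrinsic
for any $\alpha$. For $m$ candidates and $n\ge 2$ voters, the best possible
$\alpha$ is $\Theta(nm)$ whenever $n\le m/\log^2 m$. It is always
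$\Omega(m)$ and $O(m^{5/2})$, and it falls back to $\Theta(m)$ once $n$ is
large enough.
\end{abstract}

\section{Introduction}

We ask how well the pairwise distance between two elections can be traced by
a sequence of smallest possible changes. This metric, due to Szufa et
al.~\cite{map}, compares weighted majority relations up to renaming the
candidates. Like the positionwise metrics, it is a simpler alternative to the
isomorphic swap distance of Faliszewski et al.~\cite{similar}.

The swap distance counts elementary operations, so it is the shortest-path
metric of a graph. To see which other metrics share this property, Boehmer et
al.~\cite{source} called a metric \emph{$\alpha$-intrinsic} if each two
elections are joined by a path of smallest nonzero steps whose total length
is at most $\alpha$ times their distance. Their Theorem~4 shows that the best
$\alpha$ is $1$ for the swap and discrete metrics and $2$ for both
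positionwise ones. For the pairwise and Bordawise metrics it only excludes
$\alpha=1$; in the pairwise case, the proof is an exhaustive search over
elections with seven candidates and two voters. They conjectured that no
$\alpha$ works for the pairwise metric, and we are not aware of later progress
on this question. Duchin and Tapp~\cite{duchin} study path metrics on single
ballots, and Sturmfels and Welker~\cite{sturmfels} study moves that preserve
the weighted majority relation, but these are different graphs.

Let $\alpha(m,n)$ be the smallest $\alpha$ that works for the pairwise metric
on elections with $m$ candidates and $n$ voters. Our results, collected in
Table~\ref{tab:results}, are as follows:
\begin{enumerate}
\item We show that $\alpha(m,n)=\Omega(m)$ for every $n\ge2$, which proves
the conjecture. We also note that the Bordawise metric is not
$\alpha$-intrinsic for any $\alpha$. This settles the best $\alpha$ for all
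six metrics of Boehmer et al.~\cite{source}.
\item We show that $\alpha(m,n)\le n(m-1)$, that $\alpha(m,n)=O(m^{5/2})$
regardless of $n$, and that $\alpha(m,n)\le16m$ for $n\ge m^{4m^2}$.
\item We show that the first of these bounds is optimal, up to an absolute
constant, for all $n\le m/\log^2m$. In particular, $\alpha(m,n)$ is not
monotone in the number of voters.
\end{enumerate}
The proof of the last result is in the appendix.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
number of voters & lower bound & upper bound\\
\midrule
$2\le n\le m/\log^2m$ & $\Omega(nm)$ & $n(m-1)$\\
$m/\log^2m<n<m^{4m^2}$ & $\Omega\big(m+\frac{m^2}{\log m\,\log(mn)}\big)$
 & $O(\min\{nm,m^{5/2}\})$\\
$n\ge m^{4m^2}$ & $\Omega(m)$ & $16m$
\end{tabular}
\caption{Bounds on $\alpha(m,n)$. They match in the first and last rows.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and, for a statement $A$, we let $[A]$ be $1$ if
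$A$ holds and $0$ otherwise. Logarithms are binary, and the constants in
asymptotic notation are absolute.

\paragraph{Elections.}
An election consists of $m\ge2$ candidates and $n\ge2$ votes, each a linear
order of the candidates. By $\calM_E(c,d)$ we mean the number of votes of $E$
that rank $c$ above $d$. A \emph{swap} exchanges two adjacent candidates in
one vote. For a permutation $\pi$ of the candidates, $\pi(E)$ is the election
obtained by renaming each $c$ to $\pi(c)$.

\paragraph{Pairwise Metric.}
For two elections of the same size, over the same candidates, let
\[
\delta(X,Y)=\sum_{\{c,d\}}|\calM_X(c,d)-\calM_Y(c,d)|,
\qquad
\dpair(X,Y)=2\min_\pi\delta(X,\pi(Y)),
\]
where the sum is over unordered pairs. The smallest nonzero distance is $2$,
attained by an election with identical votes and its copy with one swap. As
in~\cite{source}, we identify elections at distance zero and join two of the
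resulting classes by an edge if their distance is $2$. Then $\alpha(m,n)$ is
the largest ratio between twice the graph distance and the pairwise distance,
over pairs of distinct classes. Note that $\alpha(m,n)\ge1$.

\paragraph{Walks.}
A \emph{walk} is a sequence of elections in which consecutive members $E,E'$
satisfy $\delta(E,E')\le1$. If $\delta(E,E')=1$, then the step \emph{touches}
the unique pair whose count changes. The \emph{length} of a walk is the number
of such steps. A swap is a valid step, but so is replacing all the votes by
others with the same weighted majority relation.

\begin{observation}
The graph distance between the classes of $X$ and $Y$ is the minimum length of
a walk from $X$ to an election of the form $\pi(Y)$.
\end{observation}

Indeed, a walk gives a path with no more edges than its length. Conversely,
given a path, we rename the candidates in its successive elections so that the
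identity is always an optimal matching.

\paragraph{Sums of Vectors.}
We use two classic results. By Spencer's theorem~\cite{spencer} (see also
\cite[Chapter~13]{alon}), there is a constant $C_0\ge1$ such that any finite
sequence of vectors in $[-1,1]^R$ can be signed so that its sum has maximum
norm at most $C_0\sqrt R$. By the Steinitz lemma, in the version of Grinberg
and Sevast'yanov~\cite{steinitz}, vectors in $[-1,1]^R$ that sum to zero can
be ordered so that all partial sums have maximum norm at most $R$.

\section{Pairwise and Bordawise Metrics as Graphs}

We start with the conjecture. The idea is to force two entries of the weighted
majority relation to be equal, so that no single step can change either.

\begin{theorem}\label{thm:linear}
For all $m\ge35$ and $n\ge2$, we have
$\alpha(m,n)>\frac18\lfloor(m-3)/4\rfloor$. Hence, the pairwise metric is not
$\alpha$-intrinsic for any $\alpha$, even if the number of voters is fixed.
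\end{theorem}
\begin{proof}
Let $s=\lfloor(m-3)/4\rfloor\ge8$. We take candidates $a,b,b'$ and four blocks
$W_1,W_2,W_3,F$ of $s$ candidates, each with a fixed internal order. Any
remaining candidates end each vote in a fixed order. Consider the votes
\begin{align*}
v_{11}&\colon a\succ W_1\succ F\succ b\succ b'\succ W_2\succ W_3,&
v_{01}&\colon W_1\succ F\succ b\succ b'\succ W_2\succ a\succ W_3,\\
v_{10}&\colon a\succ W_1\succ W_2\succ F\succ W_3\succ b\succ b',&
v_{00}&\colon W_1\succ W_2\succ F\succ a\succ W_3\succ b\succ b'.
\end{align*}
Election $X$ has votes $v_{11},v_{00}$, election $Y$ has votes
$v_{01},v_{10}$, and both have $n-2$ further copies of $v_{11}$. Except for
$\{a,b\}$ and $\{a,b'\}$, the order of each pair depends on at most one of the
two indices of the vote. On these two pairs, $X$ is unanimous and $Y$ has one
dissenting voter. Thus $\delta(X,Y)=2$, and it suffices to exclude a walk of
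length at most $s/4$ from $X$ to some $\pi(Y)$.

Suppose that there is such a walk. Choose $w_i\in W_i$ and $f\in F$ that
belong to no touched pair, and let $E$ be an election on the walk. All its
votes have $w_1\succ w_2\succ w_3$, $w_1\succ f\succ b$, and $a\succ w_3$.
Further,
\[
\calM_E(a,w_1)=\calM_E(a,w_2),\qquad
\calM_E(b,w_3)=\calM_E(b,w_2)=\calM_E(f,w_2).
\]
So $a$ is never between $w_1$ and $w_2$, candidate $b$ is never between $w_2$
and $w_3$, and $b\succ w_2$ holds exactly when $f\succ w_2$. Consequently, a
vote has $b\succ a$ if and only if it has $f\succ w_2\succ a$. The same is
true for $b'$, so $\calM_E(b,a)=\calM_E(b',a)$. As a step touches at most one
pair, both these numbers are zero throughout the walk.

It remains to deal with $\pi$. Call a pair \emph{contested} if the voters are
not unanimous on it, and let the degree of a candidate be the number of
contested pairs that contain it. In both $X$ and $Y$, candidates $a,b,b'$ have
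degree at least $2s$ and all others have degree at most $s+3$. The walk
changes each degree by at most $s/4$. So in $\pi(Y)$, as in $Y$, the
candidates of degree at least $7s/4$ are exactly $a,b,b'$. Two pairs among
them are contested in $Y$, but at most one is contested in $\pi(Y)$, which is
a contradiction.
\end{proof}

The Bordawise distance~\cite{source} is the $\ell_1$ distance between the
prefix sums of the nonincreasingly sorted Borda score vectors. Here the
obstacle is simpler.

\begin{proposition}
For $m\ge3$ and even $n$, the graph of the Bordawise metric is disconnected.
Hence, this metric is not $\alpha$-intrinsic for any $\alpha$.
\end{proposition}
\begin{proof}
One swap in an election with identical votes gives distance $1$. If half of
the votes are the reverses of the others, then all the scores are equal. Every
other sorted score vector has strictly larger prefix sums in each of the first
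$m-1$ positions, so it is at distance at least $m-1\ge2$. Thus the class with
equal scores is isolated.
\end{proof}

\section{Short Paths}

For the upper bounds, we need a form of Spencer's theorem with several options
per item. The digit-by-digit argument is that of Lov\'asz, Spencer, and
Vesztergombi~\cite{lsv}.

\begin{lemma}\label{lem:round}
Suppose that each of finitely many items has a probability distribution, with
dyadic rational probabilities, on finitely many options, and each option has a
vector in $[-1,1]^R$. Then one can choose an option for each item so that the
sum of the chosen vectors is within $2C_0\sqrt R$ of its expectation in every
coordinate.
\end{lemma}
\begin{proof}
Suppose that all probabilities are multiples of $2^{-j}$, where $j\ge1$. Each
item has an even number of options whose probabilities are odd multiples, and
we pair them up. We apply Spencer's theorem to the halved differences of the
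paired vectors, and within each pair we move probability $2^{-j}$ in the
direction given by its sign. Now all probabilities are multiples of $2^{-j+1}$
and the expected sum has moved by at most $2^{-j+1}C_0\sqrt R$. We repeat
until $j=0$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $m,n\ge2$, we have (i)~$\alpha(m,n)\le n(m-1)$,
(ii)~$\alpha(m,n)=O(m^{5/2})$, and (iii)~$\alpha(m,n)\le16m$ if
$n\ge m^{4m^2}$.
\end{theorem}
\begin{proof}
Take elections $X,Y$ for which the identity is an optimal matching. Let
$k=\delta(X,Y)>0$ and $D=\calM_X-\calM_Y$, with zeros on the diagonal. We
modify both elections until $D=0$; the two walks then combine into one. Our
task is to bound the number of swaps divided by $k$.

\medskip\noindent\textbf{(i)}
Pick a candidate $a$ whose row of $D$ is nonzero. Moving $a$ to the top of all
$2n$ votes, or to the bottom of all of them, clears its row and column and
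changes nothing else. The two options together cost $2n(m-1)$ swaps, so one
costs at most $n(m-1)$. We need at most $\min\{k,m\}$ such operations.

\medskip\noindent\textbf{(ii)}
Let $K=16C_0\sqrt{3m}$. If $n<2Km$ or $k>n/8$, then the argument for (i)
suffices. Otherwise, we show how to decrease $k$ using $O(m^{5/2})$ swaps; the
claim follows by repetition.

Pick $a$ as above, and a power of two $\lambda$ with $K\le\lambda n<2K$. Each
of the $2n$ votes is an item. For each $c\ne a$, it has the option of moving
$a$ directly above $c$, with probability $\lambda$. With the remaining
probability it stays unchanged. The expected new value of $D(a,e)$ is
\[
(1-\lambda(m-1))\,D(a,e)+\lambda\sum_{c\ne a}D(c,e),
\]
and the second term has absolute value at most $\lambda k\le\lambda n/8$. We
apply Lemma~\ref{lem:round} with $R=3(m-1)$ coordinates, which record the row
of $a$ in $D$ and, for each election and each $c$, the number of votes that
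choose $c$. The error is at most $K/8\le\lambda n/8$. Thus $O(m^{3/2})$ votes
are changed, each $c$ is chosen by at least $7\lambda n/8$ votes of each
election, and each new entry $D(a,e)$ is within $\lambda n/4$ of
$1-\lambda(m-1)$ times the old one.

Swapping $a$ with $e$ in a vote that chose $e$ lowers $D(a,e)$ by one if the
vote is in $X$, and raises it by one if it is in $Y$. As
$7\lambda n/8\ge\lambda n/4+1$, we can make each $D(a,e)$ equal to
$1-\lambda(m-1)$ times its old value, rounded toward zero. This decreases $k$,
because only pairs containing $a$ have changed. Each changed vote took at most
$m$ swaps.

\medskip\noindent\textbf{(iii)}
Let $z_i\in\{-1,0,1\}^{\binom m2}$ be the difference between the pairwise
comparisons of the $i$-th votes of $X$ and $Y$. By the Steinitz lemma for the
vectors $(z_i-D/n)/2$, we can reorder the indices at any time so that
\begin{equation}\label{eq:steinitz}
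\Big\|\sum_{i\le x}z_i-\frac xnD\Big\|_\infty\le m^2
\qquad\text{for all }x\le n.
\end{equation}

If $k\ge m^5$, then we first process each pair $\{a,b\}$ once, as follows. Let
$x$ be the current value of $|D(a,b)|$, and reorder to
get~\eqref{eq:steinitz}. We move $a$ and $b$ to the top two positions of the
first $x$ votes of both elections, using at most $4mx$ swaps. By choosing
their mutual orders, we can make these votes contribute any integer in
$[-x,x]$ to $D(a,b)$. The other votes contribute at most $x+m^2$ in absolute
value, so we can reach $|D(a,b)|\le m^2$. By~\eqref{eq:steinitz}, the absolute
value of any other entry involving $a$ or $b$ grows by at most $m^2$. Each
entry is affected by at most $2m$ other rounds. Hence all rounds cost at most
$4m(k+m^5)\le8mk$ swaps and leave entries of absolute value at most $3m^3$.

Whether or not this phase took place, we now have
$k':=\delta(X,Y)\le\min\{2k,2m^5\}$. In an order
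satisfying~\eqref{eq:steinitz}, the partial sums take at most
$(6m^5+1)^{\binom m2}\le m^{4m^2-4m}$ values. Some value occurs more than
$m^{4m}\ge k'$ times, so some set of at least $k'$ indices has
$\sum z_i=0$ (this use of the Steinitz lemma is standard;
cf.~\cite{box}). At no cost, we replace these votes of $Y$ by the
corresponding votes of $X$. Each common vote now removes one unit of $D$: we
move the relevant pair to the top of both its copies, in opposite orders,
using at most $4m$ swaps. The total is at most $8mk+4mk'\le16mk$.
\end{proof}

\section{Long Paths}

The first bound in Theorem~\ref{thm:upper} comes from moving a candidate
through all the votes, which may seem wasteful. Our main result shows that, in
a wide range, one cannot save more than a constant factor.

\begin{theorem}\label{thm:lower}
For all $m,n\ge2$, we have
\[
\alpha(m,n)=\Omega\left(m\cdot\min\left\{n,\
\frac{m}{\log m\,\log(mn)}\right\}\right).
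\]
\end{theorem}

We construct two elections whose weighted majority relations differ on a
single pair $\{a,b\}$, by two, although every voter places both $a$ and $b$
very differently in the two elections. A short walk leaves most entries
intact, and these entries identify the voters, whichever votes realize them.
They also force all the voters to change from the first pattern to the second
one in a single step. This step would change the count of $\{a,b\}$ by two,
unless some voter moves $a$ or $b$ far from its place. Such a move passes a
random set of candidates, and a short walk cannot cancel its effect. We give
the proof in Appendix~\ref{app:lower}.

Theorems~\ref{thm:linear}--\ref{thm:lower} together give the following.

\begin{corollary}
We have $\alpha(m,n)=\Theta(nm)$ for $2\le n\le m/\log^2m$, and
$\alpha(m,n)=\Theta(m)$ for $n\ge m^{4m^2}$. For $m\le n\le2^{m^{o(1)}}$, we
have $\alpha(m,n)\ge m^{2-o(1)}$.
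\end{corollary}

\section{Summary}

Neither the pairwise nor the Bordawise metric is within a constant factor of
the path metric of its graph, unlike the other four metrics of Boehmer et
al.~\cite{source}. For the pairwise metric, we found the order of the optimal
factor when $n\le m/\log^2m$ and when $n\ge m^{4m^2}$, and we found it up to a
factor of $O(\log^2m)$ for all $n\le m$. We did not determine it in the whole
range. In particular, $\max_n\alpha(m,n)$ lies between $\Omega(m^2/\log^2m)$
and $O(m^{5/2})$, and we leave its exponent open.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We prepare the voters in Sections~\ref{app:classes} and~\ref{app:random}, and
define the two elections in Section~\ref{app:elections}. In
Sections~\ref{app:decode}--\ref{app:rename}, we show that no short walk joins
them. For a small absolute constant $\gamma>0$, let
\[
N=\left\lfloor\gamma\min\Big\{n,\frac{m}{\log m\,\log(mn)}\Big\}\right\rfloor,
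\quad r=\lceil\log m\rceil,\quad
\ell=\Big\lfloor\frac m{300r}\Big\rfloor,\quad
s=\Big\lfloor\frac m{100}\Big\rfloor.
\]
We need to show that $\alpha(m,n)=\Omega(Nm)$. If $N$ is bounded by a
constant, then the theorem follows from Theorem~\ref{thm:linear} and
$\alpha(m,n)\ge1$. So we assume that $N$, and hence $m$ and $n$, are large.
The constants $\beta,c_0,c_1$ below do not depend on $\gamma$. Note that
\begin{equation}\label{eq:params}
N\log(mn)=O(\gamma\ell)\qquad\text{and}\qquad Nm=O(\ell^2).
\end{equation}

\subsection{Classes of Voters}\label{app:classes}

The votes will have six places, called \emph{homes} and numbered from top to
bottom. Candidate $a$ uses the odd homes and $b$ uses the even ones. We
partition the voters into $36$ \emph{classes} $\tau=(i,i',j,j')$, where
$i\ne i'$ are in $\{1,3,5\}$ and $j\ne j'$ are in $\{2,4,6\}$. A voter of this
class puts $a,b$ in homes $i,j$ in election $X$, and in homes $i',j'$ in
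election $Y$. Let $H_k^X$ and $H_k^Y$ be the sets of voters that use home $k$
in $X$ and in $Y$; each is a union of $12$ classes. For $U,V\in\{X,Y\}$, let
\[
J_{UV}=\sum_{i<j,\ i\text{ odd},\ j\text{ even}}|H_i^U\cap H_j^V|.
\]

\begin{lemma}\label{lem:classes}
There is a constant $\beta>0$ such that, for all large $n$, the class sizes
can be chosen so that:
\begin{enumerate}
\item each class has at least $\beta n$ voters, and $|H_k^X|=|H_k^Y|=:h_k$ for
each $k$;
\item $J_{XX}-J_{YY}=2$, while $|J_{XX}-J_{XY}|$ and $|J_{XX}-J_{YX}|$ are at
least $\beta n$;
\item the only unions of classes with exactly $h_k$ voters are $H_k^X$ and
$H_k^Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with vectors indexed by the classes. Let $\chi_k^X,\chi_k^Y$ be the
indicators of $H_k^X,H_k^Y$, and let $K$ be the span of the six vectors
$\chi_k^Y-\chi_k^X$. Let $\Delta(\tau)=[i<j]-[i'<j']$ and
$K^+=K+\mathbb R\Delta$. All vectors in $K^+$ change sign under the reversal
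$\tau\mapsto\bar\tau=(i',i,j',j)$, so the all-ones vector $\mathbf1$ is
orthogonal to $K^+$. By perturbing and scaling it, we get a positive integer
vector $x^0\perp K^+$ that is orthogonal to no $w\in\{-1,0,1\}^{36}\setminus
K^+$. Let $x^1,x^2,x^3$ be the indicators of, respectively, some pair
$\{\tau,\bar\tau\}$ and the sets
\[
\{(1,3,2,4),(3,5,4,6),(5,1,6,2)\},\qquad
\{(1,3,2,6),(3,5,4,2),(5,1,6,4)\}.
\]
All three are orthogonal to $K$, and their inner products with $\Delta$ are
$0,0,1$. Write $n-6=\mu\langle x^0,\mathbf1\rangle+\nu$ with
$0\le\nu<\langle x^0,\mathbf1\rangle$. We take the class sizes
$x=\mu x^0+\nu(x^2-x^1)+2x^3$. They sum to $n$, we have $x\perp K$, and
$J_{XX}-J_{YY}=\langle x,\Delta\rangle=2$.

Since $x=\mu x^0+O(1)$, the sizes are positive and
$|\langle x,w\rangle|=\Omega(n)$ for each $w\in\{-1,0,1\}^{36}\setminus K^+$.
This applies to the unit vectors, and also to $[i<j]-[i<j']$ and
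$[i<j]-[i'<j]$, which do not change sign when $(1,3,2,4)$ is reversed. The
first two claims follow.

Now let $\chi_k^X+w$ be the indicator of a union of classes with $h_k$ voters.
Then $\langle x,w\rangle=0$, so $w\in K^+$ and, as
$\langle x,\Delta\rangle\ne0$, in fact $w\in K$. Thus
$w(\tau)=\varphi(i')-\varphi(i)+\varphi(j')-\varphi(j)$ for some function
$\varphi$. If $k$ does not occur in $\tau$, then $w(\tau)$ and
$w(\bar\tau)=-w(\tau)$ are both nonnegative, so they vanish. Applying this to
$(i,i',j,j')$ and $(i,i',j',j)$ shows that $\varphi$ is constant on the odd
homes other than $k$, and on the even homes other than $k$. Hence $w$ is a
multiple of $\chi_k^Y-\chi_k^X$, and the multiplier must be $0$ or $1$.
\end{proof}

\subsection{Random Sets of Voters}\label{app:random}

We split the classes into \emph{groups}. Let $q\ge0$ be the largest integer
with $N(2^{q+1}-1)\le\beta n$; it exists if $\gamma\le\beta$. In each class,
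we form $N$ groups of each of the sizes $2^0,\dots,2^q$. We cut the rest of
the class into groups of size $2^q$ and at most one group of each smaller
size. As $2^{q+2}N>\beta n$, each class has between $N$ and $O(N)$ groups of
each size. By~\eqref{eq:params}, there are $O(\gamma\ell)$ groups in total.
For a real function $\sigma$ on the groups and a union of groups $G$, let
$\sigma(G)=\sum_{g\subseteq G}\sigma_g$. We call $\sigma$ \emph{flat} if
$\sigma_g/|g|$ is constant within each class.

Let $\rho=\lfloor N/10\rfloor$. We draw a random set $G$ independently in each
class, as follows. We take independent uniform bits $\xi_0,\dots,\xi_{q-1}$,
put $\xi_{-1}=\xi_q=0$, and for each $e$ choose $\rho+2\xi_e-\xi_{e-1}$ groups
of size $2^e$ uniformly at random. The bits cancel in the total, so $G$ always
has exactly $\rho(2^{q+1}-1)\le\beta n/10$ voters in each class. It also
contains some group and misses some group of each class.

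\begin{lemma}\label{lem:anti}
There is a constant $0<c_0\le1/4$ for which the following hold.
\begin{enumerate}
\item Take disjoint pairs $\{g,g'\}$, each consisting of groups of the same
class and size, and let $V=\sum(\sigma_g-\sigma_{g'})^2$. For each real
$\kappa$, we have $\Pr(|\sigma(G)+\kappa|\ge c_0\sqrt V)\ge c_0$.
\item If $\sigma$ is not flat, then $\Pr(\sigma(G)\ne0)\ge c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each pair is \emph{split}, i.e., has exactly one group in $G$, with
probability at least some constant $p_0>0$. Let $V'\le V$ be the contribution
of the split pairs to $V$. As $\mathbb EV'\ge p_0V$, we have $V'\ge p_0V/2$
with probability at least $p_0/2$. Condition on which pairs are split and on
the status of all other groups. Then $\sigma(G)$ is a constant plus $A/2$,
where $A=\sum\pm(\sigma_g-\sigma_{g'})$ runs over the split pairs and has
independent uniform signs. Since $\mathbb EA^2=V'$ and $\mathbb EA^4\le3V'^2$,
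the Paley--Zygmund inequality gives $\Pr(A^2\ge V'/2)\ge1/12$. By symmetry,
$|\sigma(G)+\kappa|\ge\sqrt{V'/8}$ with conditional probability at least
$1/24$. This proves the first claim.

The second claim follows from the first if $\sigma$ differs on two groups of
the same class and size. Otherwise, $\sigma(G)$ is an affine function of the
bits. If $\sigma_g=\lambda_e2^e$ on the groups of size $2^e$ in some class,
then the coefficient of its bit $\xi_e$ is $2^{e+1}(\lambda_e-\lambda_{e+1})$.
Some coefficient is nonzero, so $\sigma(G)\ne0$ with probability at least
$1/2$.
\end{proof}

Next, we give the groups distinct $r$-digit binary labels. Let $I_u$ be the
union of the groups whose $u$-th digit is $1$, and let $\calI_u$ be the
partition of the voters according to the first $u$ digits. So $\calI_0$ is
trivial and $\calI_r$ consists of the groups.

Finally, given sets $G_1,\dots,G_\ell$, a \emph{$t$-sum} is an expression
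$Z_p$, in the variable $p\in[\ell]$, with at most $16t$ terms of the form
$\pm[p\le\theta][y\in G_p]$ or $\pm[p\le\theta][y\notin G_p]$. Here
$\theta\in\{0,\dots,\ell\}$, and at most $2t$ distinct voters $y$ may occur.
Collecting terms gives $Z_p=\sigma^p(G_p)+\kappa_p$, where $\sigma^p$ and
$\kappa_p$ are integer-valued and do not depend on the sets.

\begin{lemma}\label{lem:sets}
Let $c_1=c_0/9$. There are outcomes $G_1,\dots,G_\ell$ of $G$, and sets
$Q_{u,p}$ for $u\in[r]$ and $p\in[\ell]$, such that:
\begin{enumerate}
\item if $\sigma$ is not flat, then $\sigma(G_p)\ne0$ for at least $c_1\ell$
indices $p$;
\item each $Q_{u,p}$ is a union of cells of $\calI_u$, contained either in
$I_u$ or in its complement, and each nonzero real function on $\calI_u$ has a
nonzero sum over $Q_{u,p}$ for at least $c_1\ell$ indices $p$;
\item if $1\le t\le N/4$ and a $t$-sum has $\sum_g(\sigma_g^p)^2\ge t/72$ for
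all $p$, then $|Z_p|\ge c_1\sqrt t$ for at least $c_1\ell$ indices $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We draw all sets independently. For the first claim, view the $G_p$ as
indicator vectors in a space of dimension $O(\gamma\ell)$. If some $\sigma$
violates the claim, then $O(\gamma\ell)$ of these vectors span a subspace that
is orthogonal to a non-flat function and contains all but fewer than $c_1\ell$
of the vectors. Fix the indices of the spanning vectors and condition on them.
By Lemma~\ref{lem:anti}, each other vector lies outside such a subspace with
probability at least $c_0$. By Chernoff's bound, the event has probability
$e^{-\Omega(\ell)}$. There are $e^{O(\gamma\log(1/\gamma)\ell)}$ choices of
indices, so the union bound applies if $\gamma$ is small.

To draw $Q_{u,p}$, we choose $I_u$ or its complement uniformly, and include
each cell of $\calI_u$ on that side with probability $1/2$. A nonzero function
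has a nonzero sum with probability at least $1/4$, so the same argument
applies.

For the third claim, fix a $t$-sum. At most $2t\le N/2$ groups contain its
voters. We pair them with distinct groups of the same class and size that
contain none. By Lemma~\ref{lem:anti}, the independent events
$|Z_p|\ge c_1\sqrt t$ each have probability at least $c_0$, so this sum fails
with probability $e^{-\Omega(\ell)}$. By~\eqref{eq:params}, the number of sums
is at most $\sum_{t\le N/4}(4n(\ell+1))^{16t}=e^{O(\gamma\ell)}$. Altogether,
the failure probability is at most $(r+2)e^{-\Omega(\ell)}<1$.
\end{proof}

\subsection{The Two Elections}\label{app:elections}

The \emph{frame} consists of blocks of candidates that all voters rank in the
same order. A \emph{slot} is a gap between two consecutive blocks. Apart from
$a$, $b$, and the frame, the candidates are called \emph{switches} and are
divided into \emph{registers}. Each register $R$ has two slots of its own,
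$R^+$ above $R^-$, and each $z\in R$ has a \emph{support} $\up(z)$. The voters
in $\up(z)$ put $z$ in $R^+$, and the others put it in $R^-$. Within a slot,
the switches follow a fixed order of their register. For $u\in[r]$ and
$k\in[6]$, the registers are:
\begin{center}
\begin{tabular}{l|c|l}
register & size & support of its $p$-th member\\
\midrule
bits $B_u$ & $\ell$ & $I_u$\\
checks $Q_u$ & $\ell$ & $Q_{u,p}$\\
probes $P_k$ & $\ell$ & $G_p$\\
shells $S_{k,u}$ & $\ell$ & $G_p$\\
flags $F_k$ & $s$ & $H_k^X$ in $X$, and $H_k^Y$ in $Y$
\end{tabular}
\end{center}
From top to bottom, the slots form six \emph{regions}, the $k$-th one being
\[
F_k^+,\ S_{k,1}^+,\dots,S_{k,r}^+,\ P_k^+,\ \text{home }k,\
S_{k,r}^-,\dots,S_{k,1}^-,\ F_k^-,
\]
followed by the \emph{tail}
\[
B_1^+,Q_1^+,\dots,B_r^+,Q_r^+,\quad P_1^-,\dots,P_6^-,\quad
B_1^-,Q_1^-,\dots,B_r^-,Q_r^-.
\]
Candidates $a$ and $b$ occupy the homes given by the voter's class. The twelve
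frame blocks next to the homes have size $s$. The block between region $6$ and
the tail, called the \emph{moat}, takes all spare candidates, and the other
blocks have size $\ell$. At most $(24r+37)\ell+18s+2<m/3$ candidates are
outside the moat.

Registers $R$ and $R'$ \emph{cross} if their slots come in the order
$R^+,R'^+,R^-,R'^-$. In this case, for $z\in R$ and $z'\in R'$, we have
\begin{equation}\label{eq:cross}
\calM(z',z)=|\up(z')\setminus\up(z)|.
\end{equation}
The same formula holds if $z$ precedes $z'$ in one register. The frame plays
the role of the location candidates in the proof of Theorem~2
of~\cite{source}. Reading intersections off a linear order,
as in~\eqref{eq:cross}, is in the spirit of Maksimenko's embedding of Boolean
quadric polytopes~\cite{maksimenko}.

\begin{lemma}\label{lem:gap}
The relations $\calM_X$ and $\calM_Y$ differ only on $\{a,b\}$, and
$\delta(X,Y)=2$.
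\end{lemma}
\begin{proof}
We have $|H_k^X|=|H_k^Y|$ and $|H_k^X\cap G_p|=|H_k^Y\cap G_p|$ for all $k,p$.
The comparison of a flag from $F_k$ with a candidate other than $a,b$ depends
only on whether the voter uses home $k$ and, for a probe or shell, on whether
the voter is in its support. The comparison of $a$ with a candidate other than
$b$ depends only on the home of $a$ and, again, on at most one set $G_p$. This
includes the flags, because a voter who puts $a$ in home $k$ ranks $F_k$ above
it. The same holds for $b$. So all these counts agree, and pairs that involve
no flag and neither of $a,b$ are ranked identically. Finally,
$\calM_X(a,b)-\calM_Y(a,b)=J_{XX}-J_{YY}=2$.
\end{proof}

It now suffices to prove that, for a small enough constant $\varepsilon>0$,
there is no walk of length $L\le\varepsilon Nm$ from $X$ to any $\pi(Y)$. For
the sake of contradiction, we fix such a walk. By~\eqref{eq:params}, we have
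$L=O(\varepsilon\ell^2)$.

\subsection{Decoding the Elections on the Walk}\label{app:decode}

We choose a uniformly random \emph{representative} from each frame block and
from each register $B_u$ and $F_k$. By Markov's inequality, the following
conditions fail with probabilities at most $L/\ell^2$, $1/4$, $1/4$, and
$2/\ell$, so we may fix a choice satisfying all of them:
\begin{enumerate}
\item[(R1)] no touched pair consists of two representatives;
\item[(R2)] at most $8L/\ell$ touched pairs contain a representative;
\item[(R3)] at most $t_0:=4L/s=O(\varepsilon N)$ steps touch a pair that
consists of $a$ or $b$ and the representative of a flag register or of a block
next to a home;
\item[(R4)] neither $\pi(a)$ nor $\pi(b)$ is a representative.
\end{enumerate}
Let $f_k$ be the representative of $F_k$, and let $\eta=c_1/3$. A check,
probe, or shell is \emph{good} if it belongs to at most $\eta\ell$ touched
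pairs and forms no touched pair with a representative. At most
$8L/\ell+2L/(\eta\ell)\le\eta\ell$ of them are not good.

Let $E$ be an election on the walk. By (R1), all its votes rank the frame
representatives in the original order, and we use them to define the slots of
$E$. The number of votes that put a candidate in a given slot is the
difference of its counts against the two bordering representatives. Hence each
good or representative switch $z$ lies in one of its own two slots in every
vote. So it has a support $\up_E(z)$, of the same size as in $X$,
and~\eqref{eq:cross} holds for such switches from crossing registers.

\begin{lemma}\label{lem:decode}
The voters of $E$ can be numbered so that all good switches and all bit
representatives have the same supports as in $X$, and
$\up_E(f_k)\in\{H_k^X,H_k^Y\}$ for each $k$.
\end{lemma}
\begin{proof}
Suppose that the good members of a register $R$ are known to have their
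original supports. Let $z$ be a good or representative switch from a register
that crosses $R$ (in either order). All but $2\eta\ell<c_1\ell$ members $z'$
of $R$ are good and form an untouched pair with $z$. For them,
\eqref{eq:cross} gives
\begin{equation}\label{eq:meet}
|\up_E(z)\cap\up_X(z')|=|\up_X(z)\cap\up_X(z')|.
\end{equation}
If $R=Q_u$, then the second part of Lemma~\ref{lem:sets} implies that
$\up_E(z)$ and $\up_X(z)$ have equally many voters in each cell of $\calI_u$.
For $\calI_0$, this conclusion holds by the equality of sizes.

We handle $B_u$ and $Q_u$ by induction on $u$. By the above, the
representative of $B_u$ has the right number of supporters in each cell of
$\calI_{u-1}$. We renumber the voters within these cells so that its support
becomes $I_u$; this preserves all supports established so far. A good check
$z\in Q_u$ also has the right number of supporters in each cell of
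$\calI_{u-1}$. Its register crosses $B_u$, so by~\eqref{eq:cross} its support
lies on the same side of $I_u$ as in $X$. In each cell of $\calI_{u-1}$, its
original support contains either no voters or all the voters on that side.
Thus $\up_E(z)=\up_X(z)$.

Each $P_k$ crosses $Q_r$. So a good probe has the right number of supporters
in each group, which determines its support.

Finally, let $z$ be $f_k$ or a good member of $S_{k,u}$. Its register crosses
$P_k$. By~\eqref{eq:meet} and the first part of Lemma~\ref{lem:sets}, the
function $\sigma_g=|\up_E(z)\cap g|-|\up_X(z)\cap g|$ is flat. The original
support of a shell contains one group and misses another in each class, so in
this case $\sigma=0$. If $z=f_k$, then $\up_E(z)$ contains the same fraction
of every group within a class. Each class has a group of size one, so
$\up_E(z)$ is a union of classes. It has $h_k$ voters, and we apply
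Lemma~\ref{lem:classes}.
\end{proof}

We fix such a numbering for each election on the walk, using the original one
for $X$.

\begin{lemma}\label{lem:state}
There are $U,V\in\{X,Y\}$ such that $\up_E(f_k)=H_k^U$ for all odd $k$ and
$\up_E(f_k)=H_k^V$ for all even $k$. All but $12t_0$ voters put $a$ in the same
home as in $U$, and all but $12t_0$ voters put $b$ in the same home as in $V$.
\end{lemma}
\begin{proof}
We argue for $a$. By (R3), for each odd $k$, the number of voters who put $a$
in home $k$ is within $t_0$ of $h_k$. Also, $\calM_E(a,f_k)$ is within $t_0$
of $\sum h_{k'}$, summed over odd $k'<k$. This count includes all voters who
put $a$ in an odd home $k'<k$, as well as those outside $\up_E(f_k)$ who put
$a$ in home $k$. So there are at most $3t_0$ voters of the latter kind.
Altogether, all but $12t_0$ voters put $a$ in an odd home $k$ and belong to
$\up_E(f_k)$.

If $\up_E(f_k)=H_k^X$ and $\up_E(f_{k'})=H_{k'}^Y$ for distinct odd $k,k'$,
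then a class with $(i,i')=(k',k)$ meets the support of no odd flag. This is
impossible, as $\beta n>12t_0$. So the three supports come from the same
election $U$. They are disjoint, and the claim follows.
\end{proof}

We call $(U,V)$ the \emph{state} of $E$. Note that
$|\calM_E(a,b)-J_{UV}|\le24t_0$.

\subsection{The State Never Changes}\label{app:lock}

\begin{lemma}\label{lem:lock}
Every election on the walk has state $(X,X)$.
\end{lemma}
\begin{proof}
Otherwise, there are consecutive elections $E,E'$ such that $E$ has state
$(X,X)$ and $E'$ does not. As $48t_0+1<\beta n$, Lemma~\ref{lem:classes} shows
that $E'$ has state $(Y,Y)$. We claim that every voter of $E$ keeps $a$ and
$b$ in the same regions as in $X$, and every voter of $E'$ keeps them in the
same regions as in $Y$. Then
$\calM_E(a,b)-\calM_{E'}(a,b)=J_{XX}-J_{YY}=2$, which is impossible in one
step. We prove the claim for $a$; the proof for $b$ is the same.

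Voter $y$ is \emph{$u$-stray} in $E$ if it does not put $a$ strictly between
the slots $S_{k,u}^+$ and $S_{k,u}^-$, where $k$ is the home in which $y$ puts
$a$ in $X$. For $E'$ we use the home in $Y$. Let $T_u$ be the set of voters
that are $u$-stray in $E$ or in $E'$. Then $T_1\subseteq\dots\subseteq T_r$,
and $|T_r|\le24t_0\le N/4$ by Lemma~\ref{lem:state}. It suffices to show that
$T_1$ is empty, so suppose it is not. Since $2^{r-1}>N$, there is $u<r$ with
$|T_{u+1}|\le2t$, where $t=|T_u|\ge1$. By symmetry between $(E,X)$ and
$(E',Y)$, we may assume that some class $\tau$ has at least $t/72$ voters that
are $u$-stray in $E$. Let $k$ be the home in which this class puts $a$ in $X$,
and let $z_1,\dots,z_\ell$ be the members of $S_{k,u+1}$, in order.

A voter outside $T_{u+1}$ compares $a$ with each good $z_p$ in $E$ as in $X$,
and in $E'$ as in $Y$. Using Lemma~\ref{lem:gap} and $\delta(E,E')\le1$, for
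all good $z_p$ except at most one we get
\begin{equation}\label{eq:zero}
\sum_{y\in T_{u+1}}\Big([z_p\succ a]_{E,y}-[z_p\succ a]_{X,y}
-[z_p\succ a]_{E',y}+[z_p\succ a]_{Y,y}\Big)=0,
\end{equation}
where the subscripts specify the vote. We turn the left-hand side into a
$t$-sum $Z_p$ by replacing each bracket with
\[
[p\le\theta^+][y\in G_p]+[p\le\theta^-][y\notin G_p].
\]
If the vote puts $a$ above, strictly between, or below the two slots of
$S_{k,u+1}$, we take $(\theta^+,\theta^-)$ to be $(0,0)$, $(\ell,0)$, or
$(\ell,\ell)$, respectively. This is exact for all good $z_p$, and it covers
all votes of $X$ and $Y$. If $a$ is in the upper slot we take $(\theta,0)$,
and if it is in the lower slot we take $(\ell,\theta)$. Here $\theta$ is
chosen so that the number of good members of that slot with index at most
$\theta$ equals the number ranked above $a$.

Let us bound the errors. If the replacement is wrong for $2e$ good members in
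some vote, then $e$ of them have index at most $\theta$ and are below $a$,
while $e$ have a larger index and are above $a$. So this slot contains at
least $e^2$ \emph{inversions}, i.e., pairs of good members ranked against the
order of the register. For good $z_p,z_{p'}$ with $p<p'$, the supports are the
original ones, so the number of votes of $E$ in which they form an inversion
is exactly $\calM_E(z_{p'},z_p)-\calM_X(z_{p'},z_p)$. Hence $E$ has at most
$L$ inversions in total, and so does $E'$. By the Cauchy--Schwarz inequality,
the at most $2t$ relevant votes of each election contribute at most
$2\sqrt{2tL}$ errors. Summing over the indices $p$ for
which~\eqref{eq:zero} holds, we obtain
\begin{equation}\label{eq:noise}
\sum_p|Z_p|\le6\sqrt{tL}.
\end{equation}

On the other hand, the coefficient of $[y\in G_p]$ in a replaced bracket is
$[\theta^-<p\le\theta^+]\in\{0,1\}$. For $y\in\tau$, it is $1$ for the vote of
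$X$. It is $0$ for the vote of $Y$, where $y$ puts $a$ in another region. So
the total coefficient of each $y\in\tau$ in $Z_p$ is nonpositive. If $y$ is
also $u$-stray in $E$, then its vote in $E$ puts $a$ above or below both slots
of $S_{k,u+1}$, and the total coefficient is at most $-1$. As $\sigma^p$ is
integer-valued, we get
$\sum_g(\sigma_g^p)^2\ge\sum_{g\subseteq\tau}|\sigma_g^p|\ge t/72$ for all $p$.
By the third part of Lemma~\ref{lem:sets}, the left-hand side
of~\eqref{eq:noise} is at least $(c_1\ell-\eta\ell-1)\,c_1\sqrt t$. This gives
$L=\Omega(\ell^2)$, a contradiction for small enough $\varepsilon$.
\end{proof}

\subsection{Renaming the Candidates}\label{app:rename}

It remains to show that no renaming can make $Y$ look like $X$.

\begin{lemma}\label{lem:rename}
If the voters of $\pi(Y)$ are numbered as in $Y$, then the support of each
$f_k$ in $\pi(Y)$ is $H_k^Y$.
\end{lemma}
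\begin{proof}
Let $w_k$ be the frame representative just above home $k$, and let
$f=\pi^{-1}(f_k)$ and $w=\pi^{-1}(w_k)$. The support in question is the set
$A$ of voters of $Y$ who prefer $f$ to $w$, and $|A|=h_k$. By (R4), neither
$f$ nor $w$ is $a$ or $b$. In $X$, both $f_k$ and $w_k$ unanimously beat the
whole moat. By (R2), each of $f$ and $w$ unanimously beats more than $m/3$
candidates in $Y$. So neither is a bit or a check, since these are always
below the moat.

If one of $f,w$ is a flag from some $F_{k'}$, and the other is a shell or a
frame member lying between the slots of $F_{k'}$, then $A$ is $H_{k'}^Y$ or
its complement. In every other case, all voters outside at most two sets $G_p$
agree on $\{f,w\}$. Then $\min\{|A|,n-|A|\}\le72\beta n/10$, which is
impossible because $h_k$ and $n-h_k$ are at least $12\beta n$. Thus $A$ is a
union of classes with $h_k$ voters, and it is not $H_k^X$, which is neither a
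set $H_{k'}^Y$ nor the complement of one. By Lemma~\ref{lem:classes}, we have
$A=H_k^Y$.
\end{proof}

Consider the number $\sum|\up_{\pi(Y)}(f_i)\cap\up_{\pi(Y)}(f_j)|$, summed
over odd $i$ and even $j>i$. It does not depend on how the voters are
numbered. It equals $J_{XX}$ by Lemma~\ref{lem:lock} and $J_{YY}$ by
Lemma~\ref{lem:rename}, which contradicts Lemma~\ref{lem:classes}. Hence every
walk from $X$ to a renamed copy of $Y$ has length greater than
$\varepsilon Nm$. In particular $0<\dpair(X,Y)\le4$, so
$\alpha(m,n)\ge\varepsilon Nm/2$, and Theorem~\ref{thm:lower} follows.

\end{document}
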